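\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Rotating Star Is the Worst Case:\\
Sharp Thresholds for Temporal Exploration and Its Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the temporal exploration problem an agent must visit all $n$ vertices of a graph whose
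edges change over time in a way known in advance, crossing at most one edge per step. When
every snapshot is connected, $\binom n2$ steps suffice, and the optimum was known to be
NP-hard to approximate within $n^{1-\eps}$. We determine both the worst-case exploration
time and the best approximation ratio, including their leading constants. A deterministic
polynomial-time algorithm explores every always-connected temporal graph in
$(1/4+\eps)n^2$ steps, so the rotating star is asymptotically extremal. Conversely, it is
NP-hard to distinguish instances that can be explored in $n-1$ steps from instances that
need $(1/4-\eps)n^2$. The approximation threshold is therefore $n/4$. We also treat
underlying maximum degree $\Delta$, for every $\Delta$ from an absolute constant to $n-1$.
There it is NP-hard to distinguish exploration time $n-1$ from
$\Omega(\Delta n(1+\log(n/\Delta)))$, the lower bound recently proved by Carnevale. More
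generally, we show how to turn any worst-case lower bound for bounded snapshot degree into
hardness of approximation for bounded underlying degree.
\end{abstract}

\medskip\noindent\textbf{Keywords.} temporal graphs, temporal exploration, extremal
problems, hardness of approximation, bounded degree.

\section{Introduction}\label{sec:intro}

A network whose links come and go can be described by a temporal graph: a sequence
$G_1,G_2,\ldots$ of graphs, called snapshots, on the same $n$ vertices. In step $t$ an
agent may stay where it is or cross one edge of $G_t$. Michail and Spirakis~\cite{MS16}
asked how quickly an agent that knows the whole sequence can visit every vertex. As in most
later work, we assume that the temporal graph is \emph{always-connected}, meaning that each
snapshot is connected.

The subject has two basic questions: how long exploration can take, and how well the
shortest exploration can be approximated. If $j$ vertices have been visited, a new one can
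be reached within $j$ steps, so $\binom n2$ steps always suffice. Erlebach, Hoffmann and
Kammer~\cite{EHK21} gave a quadratic lower bound, the \emph{rotating star}. Its snapshots
are spanning stars whose centre runs cyclically through a set of $k$ vertices. Travelling
between two of the other vertices takes about $k$ steps, and $k=n/2$ forces about $n^2/4$
steps in all. The same authors proved that approximation within $O(n^{1-\eps})$ is NP-hard,
and that approximation within $O(\Delta^{1-\eps})$ is NP-hard when the \emph{underlying
graph}, the union of the snapshots, has maximum degree $\Delta=n^{\Omega(1)}$.

For bounded degree the first question has recently been answered up to logarithmic factors.
Carnevale~\cite{Car26} constructed temporal graphs of underlying degree $\Delta$ that need
$\Omega(\Delta n(1+\log(n/\Delta)))$ steps, and Meintrup~\cite{Mei26} gave a
polynomial-time algorithm that uses $O(\Delta n\log^3(1+n/\Delta))$ steps. Since no
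exploration is shorter than $n-1$, such an algorithm is also an approximation algorithm.
Its guarantee makes no use of the optimum, however, and one might hope to do much better on
instances that happen to be easy.

We answer both questions asymptotically for general always-connected temporal graphs, and
we show that this hope is unfounded, with or without a degree bound.

\begin{theorem}\label{thm:main}
For every $\eps>0$ the following hold for always-connected temporal graphs on $n$ vertices
with a given start vertex.
\begin{enumerate}[(a)]
\item There is a deterministic polynomial-time algorithm that, for all sufficiently large
$n$, finds an exploration of at most $(1/4+\eps)n^2$ steps.
\item It is NP-hard to distinguish instances of exploration time $n-1$ from instances of
exploration time at least $(1/4-\eps)n^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:threshold}
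The largest exploration time of an always-connected temporal graph on $n$ vertices is
$(1/4+o(1))n^2$. For every $\eps>0$ and large $n$, the exploration time can be approximated
in polynomial time within $(1/4+\eps)n$, but not within $(1/4-\eps)n$ unless
$\mathrm P=\mathrm{NP}$.
\end{corollary}

Thus it is hard to tell the smallest possible exploration time from nearly the largest.
Under a degree bound we obtain a gap as large as the lower bound of~\cite{Car26}, over the
whole range of degrees.

\begin{theorem}\label{thm:degree}
There are absolute constants $\gamma>0$ and $\Delta_0$ such that the following holds for
every polynomial-time computable $\Delta=\Delta(n)$ with $\Delta_0\le\Delta\le n-1$. Among
always-connected temporal graphs of underlying maximum degree at most $\Delta$, it is
NP-hard to distinguish exploration time $n-1$ from exploration time at least
$\gamma\Delta n(1+\log(n/\Delta))$.
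\end{theorem}

In particular, constant degree admits no $o(\log n)$-approximation unless
$\mathrm P=\mathrm{NP}$. The next theorem shows that the phenomenon does not depend on a
particular construction.

\begin{theorem}\label{thm:transfer}
There are an absolute constant $\gamma>0$ and a polynomial-time algorithm with the
following property. The algorithm receives a Boolean formula $\varphi$ and an
always-connected temporal graph $\cH$ on $k\ge3$ vertices whose snapshots have maximum
degree at most $\Delta$. It returns an always-connected temporal graph $\TG$, on $n$
vertices say, of underlying maximum degree at most $\Delta+10$, and a start vertex. If
$\varphi$ is satisfiable, $\TG$ has exploration time $n-1$. If $\varphi$ is unsatisfiable
and exploring $\cH$ takes at least $\rho k$ steps from every start vertex, then $\TG$ has
exploration time at least $\gamma\rho n$.
\end{theorem}

For example, a polynomial-time constructible family of bounded snapshot degree that needs
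$\Omega(k\log^\alpha k)$ steps makes approximation within $o(\log^\alpha n)$ NP-hard for
bounded underlying degree. We do not determine the worst case for constant degree, and the
polylogarithmic gap between~\cite{Car26} and~\cite{Mei26} is not narrowed here.

\subsection{The proofs in outline}

\subparagraph*{Postponing the choice of vertices.}
Whichever $j$ vertices have been visited, a rotating star with these as centres delays the
next visit by about $j$ steps. A better bound than $\binom n2$ therefore has to choose the
order of the visits with the future in mind. We first fix only the coarse route of the
agent. On some of its legs the agent is offered a \emph{menu}, a large set of vertices any
one of which it can visit on the way. Vertex weights steer the route towards vertices that
have appeared on few menus. At the end, one bipartite matching decides which vertex is
visited on which leg.

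\subparagraph*{Counting hubs.}
The core of the upper bound is that, for any weights $w$, some route gains weight at rate
about $4w(V)/n^2$ per step. Give every vertex a potential, the best value of a route ending
there. Fix a threshold $x$, and consider those vertices of weight at least $x$ whose
potential is low. Connectivity brings them into contact with about one new vertex per step.
Like the centres of a rotating star, these \emph{hubs} gain about $x$ in potential. They
must also have weight below $x$, since otherwise the low potentials would rise too.
Integrating over $x$ reduces the claim to the inequality $y(n-y)\le n^2/4$.

\subparagraph*{An opening followed by a slow graph.}
As in~\cite{EHK21}, our hard instances begin with a short opening that encodes an NP-hard
problem, and continue with a temporal graph in which the remaining vertices are expensive.
For the constant $1/4$, the opening must allow either a visit to every non-centre of a
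rotating star, without a wasted step, or visits to only a tiny fraction of them. We obtain
this by applying a label cover gadget recursively. Under a degree bound a weaker opening
suffices, but the slow graph has to be robust, because the agent has a say in which
vertices remain.

\subsection{Related work}

Exploration under degree bounds was studied by Erlebach, Kammer, Luo, Sajenko and
Spooner~\cite{EKLSS19} and by Bastide, Groenland, Michel, Rambaud and
Smolarova~\cite{BGMRS25} before the results of~\cite{Car26,Mei26}. Bounds for planar graphs
and bounded treewidth appear in~\cite{EHK21,AGMZ22,AS26}. Bodlaender and van der
Zanden~\cite{BZ19} showed that the exact problem is NP-hard already for pathwidth two.

Several of our tools are borrowed. We find hubs by the recording argument of Bastide et
al.~\cite[Lemma~1.8]{BGMRS25}, sharpened to avoid the loss of a factor two. The weights are
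updated as in Blackwell's approachability theorem~\cite{Bla56}. The label cover gadget
comes from the hardness proofs for set cover~\cite{LY94,Fei98}, and its recursive use is in
the spirit of Halperin and Krauthgamer~\cite{HK03}. The rotating cycle and the evasive
assignments used in Section~\ref{sec:degree} are due to Carnevale~\cite{Car26}.

\subsection{Organisation}

Section~\ref{sec:model} introduces the notation and the results we quote.
Section~\ref{sec:plans} proves the weighted bound behind the algorithm, and
Section~\ref{sec:courses} builds the opening. Theorem~\ref{thm:main} and
Corollary~\ref{cor:threshold} are proved in Section~\ref{sec:proof}, and
Theorems~\ref{thm:degree} and~\ref{thm:transfer} in Section~\ref{sec:degree}.
Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:model}

We write $[k]=\{1,\ldots,k\}$ and $a_+=\max\{a,0\}$, and $w(S)=\sum_{v\in S}w(v)$. A
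\emph{temporal graph} $\TG=(G_t)_{t\ge1}$ consists of undirected graphs on one vertex set
$V$ of size $n$. As an input it is a finite list of snapshots, the last of which repeats
for ever. A \emph{walk} over an interval of time steps stays put or crosses an edge of
$G_t$ in each step $t$ of the interval. Unless an interval is specified, it begins with
step $1$. The \emph{exploration time} is the least number of steps of a walk from the start
vertex that visits all of $V$.

If $\TG$ is always-connected, the set of vertices reachable from a given vertex grows in
every step until it is $V$, and the same holds with time reversed. Hence any vertex reaches
any other within $n-1$ steps, and in an interval of $\ell<n$ steps every vertex can be
reached from more than $\ell$ vertices.

\begin{lemma}[see \cite{EHK21}]\label{lem:star}
Let $V=U\cup\{r_1,\ldots,r_k\}$ be a disjoint union, with indices read modulo $k$. Suppose
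that $G_t$ consists of the spanning star with centre $r_t$ and possibly some edges inside
$U$. A walk that leaves $U$ in step $t$ does not re-enter $U$ before step $t+k$.
\end{lemma}

\begin{proof}
The walk moves to $r_t$. By induction, at the start of a step $t'$ with $t<t'<t+k$ it is on
one of $r_t,\ldots,r_{t'-1}$, whose only neighbour in $G_{t'}$ is $r_{t'}$.
\end{proof}

We quote two consequences of the PCP theorem. A \emph{label cover} instance with alphabet
$\Sigma=\mathbb Z_q$ is a bipartite graph without isolated nodes, with edge set $E$ and a
map $\pi_e\colon\Sigma\to\Sigma$ for each edge. A labelling $\sigma$ of the nodes
\emph{satisfies} the edge $e=uv$, where $u$ is its left end, if
$\pi_e(\sigma(u))=\sigma(v)$.

\begin{theorem}[\cite{ALMSS98,Raz98}]\label{thm:lc}
For every $\delta>0$ there is a $q$ such that it is NP-hard to distinguish label cover
instances with alphabet $\mathbb Z_q$ in which some labelling satisfies all edges from those
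in which none satisfies more than a $\delta$ fraction.
\end{theorem}

\begin{theorem}[Petrank \cite{Pet94}]\label{thm:3dm}
There is an $\eps_0\in(0,1)$ for which the following is NP-hard. Given disjoint sets
$A,B,C$ of size $m$ and a set of triples in $A\times B\times C$, with every element in at
most three triples, distinguish the case that there are $m$ disjoint triples from the case
that there are at most $(1-\eps_0)m$.
\end{theorem}

In both theorems we call the two kinds of instance \emph{positive} and \emph{negative}.

\section{Plans}\label{sec:plans}

Throughout this section $\TG$ is always-connected.

\subsection{Parameters}

Fix $0<\eta<1/20$ and put
\[
 h=\lceil\eta^{-4}\rceil,\qquad \ell=\lfloor\eta^3n\rfloor,\qquad
 \kappa=\lceil n^{1/4}\rceil,\qquad \lambda=\lceil n^{2/3}\rceil,\qquad
 R=\lceil n^{5/6}\rceil .
\]
We take $n$ so large that
\begin{equation}\label{eq:params}
 \kappa\le\frac{\lambda^2}{hn},\qquad 2\lambda\le R,\qquad
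 hR+3\lambda+\frac{3\lambda n}{R}\le\eta\ell .
\end{equation}
A \emph{phase} is an interval of $h\ell$ time steps, divided into \emph{rounds}
$1,\ldots,h$ of $\ell$ steps each. \emph{Checkpoint} $0$ is the start of the phase, and
checkpoint $i$ is the end of round $i$. We write $B_i(v)$ for the set of vertices from which
$v$ can be reached within round $i$, so that $|B_i(v)|>\ell\ge\lambda$.

\begin{definition}
A \emph{plan} for a phase is a sequence of \emph{stops} $(u_0,i_0),\ldots,(u_r,i_r)$, with
$0=i_0<\cdots<i_r\le h$, such that for each $j\in[r]$ some walk leads from $u_{j-1}$ at
checkpoint $i_{j-1}$ to $u_j$ at checkpoint $i_j$. Each of these $r$ \emph{legs} may carry
one \emph{menu}: a set of $\kappa$ vertices, each of which lies on some walk between the two
stops. Given weights $w\colon V\to[0,1]$, the \emph{value} of the plan is the sum of
$w(S)/\kappa$ over its menus $S$.
\end{definition}

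Menus may overlap. An agent following a plan can visit one vertex of its choice from each
menu, and the choices do not constrain one another. The rest of this section proves the
following bound.

\begin{theorem}\label{thm:plan}
For every phase and all weights $w\colon V\to[0,1]$ there is a plan of value at least
\[
 \frac{4h\ell}{n^2}\,\bigl(w(V)-13\eta n\bigr).
\]
\end{theorem}

A plan of maximum value can be found in polynomial time. For each pair of stops we compute
the vertices on walks between them and take the $\kappa$ heaviest, if there are that many.
What remains is a longest path problem in an acyclic digraph.

\subsection{Potentials}

Fix a phase and weights $w$, and let $C$ be the maximum value of a plan. Let $c_i(v)$ be
the maximum value of a plan with last stop $(v,i)$. This value may be inherited from a
single vertex, so we also need a version that is supported by many. For $i\in[h]$ let
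\[
 a_i(v)=\max_{j\in[i]}\ \bigl(\text{the $\lambda$-th largest value of $c_{j-1}$ on
 $B_j(v)$}\bigr),
 \qquad \psi_i(v)=a_i(v)+c_i(v).
\]
Here and below, values are ranked with multiplicity. Both $a_i(v)$ and $c_i(v)$ lie in
$[0,C]$ and are non-decreasing in $i$.

\begin{lemma}\label{lem:potentials}
Let $i\in[h-1]$ and $v\in V$, and let $U\subseteq B_{i+1}(v)$.
\begin{enumerate}[(i)]
\item If $|U|\ge\lambda$ and $c_i\ge\alpha$ on $U$, then $a_{i+1}(v)\ge\alpha$.
\item If $|U|\ge\lambda$, and $a_i\ge\alpha$ and $w\ge x$ on $U$, then
$c_{i+1}(v)\ge\alpha+x$.
\item If $|U|\ge2\lambda$, and $\psi_i\ge\mu$ and $w\ge x$ on $U$, then
$\psi_{i+1}(v)\ge\mu+x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition of $a_{i+1}$.

For (ii), every $u\in U$ has at least $\lambda$ pairs $(p,j)$ with $j\in[i]$, $p\in B_j(u)$
and $c_{j-1}(p)\ge\alpha$. There are at most $hn$ pairs altogether, so one pair $(p,j)$
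serves at least $\lambda^2/(hn)\ge\kappa$ vertices $u\in U$. For each of them the agent can
go from $p$ to $u$ in round $j$, wait until checkpoint $i$, and go to $v$ in round $i+1$.
Thus $\kappa$ of them form a menu for a leg from $(p,j-1)$ to $(v,i+1)$. Appending this leg
to a best plan ending in $(p,j-1)$ gives value at least $\alpha+x$.

For (iii), let $U'$ consist of $\lambda$ vertices of $U$ with the largest values of $a_i$,
and let $\alpha$ be the least of these values. By (ii) applied to $U'$ we have
$c_{i+1}(v)\ge\alpha+x$. On $U\setminus U'$ we have $a_i\le\alpha$ and hence
$c_i\ge\mu-\alpha$, so (i) gives $a_{i+1}(v)\ge\mu-\alpha$.
\end{proof}

\subsection{Counting hubs}

Let $W$ be the $(hR)$-th largest weight.

\begin{lemma}\label{lem:hubs}
Suppose that $C\le4h\ell/n$, and let $\eta\le x\le W$. Then there are at least
$(1-10\eta)h\ell$ pairs $(i,z)\in[h-1]\times V$ with
\[
 w(z)<x\qquad\text{and}\qquad c_{i+1}(z)-c_i(z)\ge(1-\eta)x .
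\]
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if its weight is at least $x$. There are at least $hR$ heavy
vertices, so for $i\in[h]$ we can let $\mu_i$ be the $(iR)$-th smallest value of $\psi_i$ on
them. Then $0\le\mu_1\le\cdots\le\mu_h\le2C\le8\eta^3h$. Hence at least
$h-1-8\eta h\ge(1-9\eta)h$ indices $i\in[h-1]$ satisfy $\mu_{i+1}-\mu_i\le\eta^2$. We fix
such an $i$ and find $(1-\eta)\ell$ suitable vertices $z$, which proves the lemma.

Fewer than $iR$ heavy vertices have $\psi_i<\mu_i$, and at least $(i+1)R$ have
$\psi_{i+1}\le\mu_{i+1}$. So there is a set $Y$ of $R$ heavy vertices such that
\begin{equation}\label{eq:Y}
 \mu_i\le\psi_i(v)\le\psi_{i+1}(v)\le\mu_i+\eta^2\qquad(v\in Y).
\end{equation}
Since $\eta^2<x$, Lemma~\ref{lem:potentials}(iii) shows that, for $v\in Y$, fewer than
$2\lambda$ heavy vertices of $B_{i+1}(v)$ have $\psi_i\ge\mu_i$. Consequently
\begin{equation}\label{eq:few}
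 |B_{i+1}(v)\cap Y|<2\lambda,\quad\text{and $B_{i+1}(v)$ has fewer than $hR+2\lambda$ heavy
 vertices.}
\end{equation}

We now use the recording argument of~\cite{BGMRS25} inside round $i+1$. For $v\in Y$ and a
step $t$ of this round, let $D_t(v)$ be the set of vertices that can be reached from $v$
using the steps of the round before $t$, and that can reach $v$ using its steps after $t$.
This set contains $v$, and it is not $V$, by \eqref{eq:few} and $R\ge2\lambda$. Hence some
$z\notin D_t(v)$ has a neighbour in $D_t(v)$ in the snapshot $G_t$. We choose one such $z$
and say that $v$ \emph{records} $z$ at step $t$. Then $v$ can reach $z$ by the end of step
$t$, and a walk that is on $z$ at the start of step $t$ can reach $v$ by the end of the
round. In particular $v\in B_{i+1}(z)$ and $z\in B_{i+1}(v)$.

A vertex $v$ cannot record the same $z$ at three steps $t<t'<t''$, since then
$z\in D_{t'}(v)$. Moreover, fewer than $2\lambda$ vertices of $Y$ record a given $z$ twice.
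Indeed, among those that do, let $v'$ be one whose second recording is latest. Each of them
records $z$ at an earlier step, and so can reach $v'$ by waiting on $z$. The claim now
follows from \eqref{eq:few}. Thus there are at least $R\ell-2\lambda n$ distinct pairs
$(v,z)$ such that $v$ records $z$.

We discard three kinds of pair.
\begin{itemize}
\item Those in which $z$ is heavy. By \eqref{eq:few} there are at most $hR+2\lambda$ for
each $v$.
\item Those with $c_i(z)>a_{i+1}(v)$. By Lemma~\ref{lem:potentials}(i) there are fewer than
$\lambda$ for each $v$.
\item Those with $c_{i+1}(z)<a_i(v)+x$. By Lemma~\ref{lem:potentials}(ii), applied at $z$,
there are fewer than $\lambda$ for each $z$.
\end{itemize}
By \eqref{eq:params} at least $R(\ell-hR-3\lambda)-3\lambda n\ge(1-\eta)R\ell$ pairs remain,
and they involve at least $(1-\eta)\ell$ different vertices $z$. For a remaining pair we
have $w(z)<x$ and, by \eqref{eq:Y},
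\[
 c_{i+1}(z)-c_i(z)\ge x-\bigl(a_{i+1}(v)-a_i(v)\bigr)
 \ge x-\bigl(\psi_{i+1}(v)-\psi_i(v)\bigr)\ge x-\eta^2\ge(1-\eta)x. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plan}]
We may assume that $C\le4h\ell/n$, because $w(V)\le n$. We may also assume that $W>\eta$,
since otherwise $w(V)\le hR+\eta n\le2\eta n$.

Put $d_i(z)=(c_{i+1}(z)-c_i(z))/(1-\eta)\ge0$. By Lemma~\ref{lem:hubs}, for every
$x\in[\eta,W]$ at least $(1-10\eta)h\ell$ pairs $(i,z)$ satisfy $w(z)<x\le d_i(z)$.
Integrating over $x$ gives
\[
 (1-10\eta)h\ell\,(W-\eta)\le\sum_{i,z}\bigl(\min\{d_i(z),W\}-w(z)\bigr)_+
 \le\sum_{i,z}d_i(z)\Bigl(1-\frac{w(z)}W\Bigr)_+ .
\]
The second inequality holds term by term, as one sees by distinguishing $d_i(z)\le W$ from
$d_i(z)>W$. For each $z$ the sum of the $d_i(z)$ telescopes to at most $C/(1-\eta)$. With
$y=\sum_z\min\{w(z)/W,1\}$ we obtain
\[
 C\,(n-y)\ge(1-11\eta)h\ell\,(W-\eta).
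\]
Multiplying by $y$ and using $y(n-y)\le n^2/4$ yields
\[
 C\ge\frac{4h\ell}{n^2}\,(1-11\eta)\,y\,(W-\eta).
\]
Finally $yW\ge w(V)-hR$, so $w(V)-2\eta n\le y(W-\eta)\le n$, and the theorem follows.
\end{proof}

\section{Courses}\label{sec:courses}

A \emph{course} $\cK$ on a set $U$ is a sequence of exactly $|U|-1$ graphs on $U$, not
necessarily connected. Its \emph{coverage} $\cov(\cK)$ is the largest fraction of $U$
visited by a walk over these steps, from any start vertex. A walk of coverage $1$ reaches a
new vertex in every step.

\begin{theorem}\label{thm:course}
For every $\eps>0$ it is NP-hard to distinguish courses of coverage $1$ from courses of
coverage at most $\eps$.
\end{theorem}

\subsection{The construction}

Fix a label cover instance with edge set $E$ and alphabet $\Sigma=\mathbb Z_q$, and a course
$\cK$ on $U$. We define a new course $\cK^+$. Let
$J=\{\mathrm{left},\mathrm{right}\}\times\Sigma$, and take as vertex set
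\[
 U^+=\Sigma\times E\times\{0,1\}^\Sigma\times U^J .
\]
For a node $u$ and $\sigma,i\in\Sigma$, let $S(u,\sigma,i)$ consist of the vertices
$(i,e,x,z)$ such that $e$ is incident with $u$ and
\[
 x_{\pi_e(\sigma)}=0\ \text{ if $u$ is a left node},\qquad
 x_\sigma=1\ \text{ if $u$ is a right node}.
\]
We say that $\sigma$ \emph{tests} this bit of $x$. The set has
$s_u=\deg(u)\,2^{q-1}|U|^{2q}$ elements. The coordinate of $z$ indexed by the side of $u$
and by $\sigma$ divides it into \emph{fibres}, one for each vertex of $U$, all of size
$f_u=s_u/|U|$.

The course has one \emph{lap} $(u,j)$ of $s_u-1$ steps for every node $u$ and every
$j\in\Sigma$. The laps come in any order, and consecutive laps are separated by one step
whose snapshot is complete. This makes $q\sum_us_u-1=|U^+|-1$ steps, as required. All edges
of lap $(u,j)$ lie inside the sets $S(u,\sigma,j+\sigma)$ with $\sigma\in\Sigma$. These sets
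are disjoint because their first coordinates differ. Inside each of them, step $t$ of the
lap has the following edges. If $f_u$ does not divide $t$, every fibre is a clique. If
$t=t'f_u$, two fibres are completely joined when the corresponding vertices of $U$ are
adjacent in step $t'$ of $\cK$.

\subsection{Basic properties}

\begin{proposition}\label{prop:step}
If the label cover instance is positive and $\cov(\cK)=1$, then $\cov(\cK^+)=1$. If no
labelling satisfies more than a $\delta$ fraction of the edges, where $\delta<1$, and
$\cov(\cK)\le\beta\le1$, then
\[
 \cov(\cK^+)\le\beta-\beta^2/4+4\delta^{1/3}.
\]
\end{proposition}

\begin{proof}
Let $\sigma$ satisfy all edges. Then the sets $S(u,\sigma(u),i)$ partition $U^+$. In lap
$(u,j)$ the agent visits all of $S(u,\sigma(u),j+\sigma(u))$, by following a walk of
coverage $1$ in $\cK$ and running through each fibre on the way. The complete snapshots
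take it from one lap to the next.

For the second statement, fix a walk. In lap $(u,j)$ it either stays on one isolated vertex
or stays in one set $S(u,\sigma,j+\sigma)$. In the latter case its fibres trace a walk of
$\cK$, so it meets at most a $\beta$ fraction of them. There are at most $2q|E|$ laps, so
laps of the first kind account for at most a fraction $2^{1-q}\le1/q$ of $U^+$. This is at
most $\delta$, because a random labelling satisfies each edge with probability $1/q$.

Let $L_i(u)$ be the set of labels $\sigma$ such that the walk spends lap $(u,i-\sigma)$ in
$S(u,\sigma,i)$. Then $\sum_i|L_i(u)|\le q$ for every node $u$. Call a pair $(i,e)$, with
$e=uv$ and $u$ on the left, \emph{consistent} if $\pi_e(L_i(u))$ meets $L_i(v)$. By Markov's
inequality, at most a $2\delta^{1/3}$ fraction of the pairs have a list longer than
$\delta^{-1/3}$. For fixed $i$, choosing labels uniformly from the non-empty lists satisfies
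each remaining consistent edge with probability at least $\delta^{2/3}$. So at most a
$\delta^{1/3}$ fraction of the edges are of this kind, and in all at most a $3\delta^{1/3}$
fraction of the pairs are consistent.

Now let $(i,e)$ be inconsistent, put $k=|L_i(u)|+|L_i(v)|$, and choose $(x,z)$ uniformly.
The $k$ laps in question use $k$ different coordinates of $z$. Given $x$, the vertex
$(i,e,x,z)$ is therefore missed by all of them with probability at least $(1-\beta)^{k(x)}$,
where $k(x)$ is the number of the $k$ tests that $x$ passes. By inconsistency, labels that
test the same bit require the same value. If $k_b$ labels test bit $b$, then
\[
 \mathbb E\,(1-\beta)^{k(x)}=\prod_{b\in\Sigma}\frac{1+(1-\beta)^{k_b}}2
 \ge\prod_{b\in\Sigma}(1-\beta/2)^{k_b}=(1-\beta/2)^k
\]
by convexity. The average of $k$ over all pairs $(i,e)$ is at most $2$, so by Jensen's
inequality the average of $(1-\beta/2)^k$ is at least $(1-\beta/2)^2$. The walk thus misses
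at least a fraction $(1-\beta/2)^2-3\delta^{1/3}-\delta$ of $U^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:course}]
Assume $\eps<1$, and apply Theorem~\ref{thm:lc} with $4\delta^{1/3}=\eps^2/8$. Start from
the course on one vertex, and apply the construction $\lceil8/\eps^2\rceil$ times. Since $q$
and the number of applications are constants, this takes polynomial time. For a positive
instance the coverage remains $1$. For a negative instance, Proposition~\ref{prop:step}
with $\beta=\max\{\cov(\cK),\eps\}$ gives $\cov(\cK^+)\le\beta-\eps^2/8$, so the final
coverage is at most $\eps$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $0<\eta<1/20$ with $7\sqrt\eta\le\eps$, and use the parameters of
Section~\ref{sec:plans}. Put $g=4h\ell/n^2=\Theta(1/n)$ and $N=\lfloor1/g\rfloor$. We
schedule $N$ phases. Each is preceded by $n$ steps in which the agent moves to the first
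stop of the plan for that phase. For large $n$ this takes
\[
 N(h\ell+n)\le\frac{n^2}4\Bigl(1+\frac n{h\ell}\Bigr)\le(1/4+\eta)n^2
\]
steps.

The plans are chosen one after another. Let $y_j(v)$ be $1/\kappa$ times the number of
menus containing $v$ in the first $j$ plans, and let
\[
 w_j(v)=\bigl(jg-y_j(v)\bigr)_+\in[0,1].
\]
For phase $j+1$ we take a plan of maximum value for the weights $w_j$. Its value is
$\langle w_j,f\rangle$, where $f=y_{j+1}-y_j$, so Theorem~\ref{thm:plan} gives
$\langle w_j,g\mathbf1-f\rangle\le13\eta gn$. A plan has at most $h$ menus, so $f\ge0$
satisfies $\|f\|_2^2\le\|f\|_1\|f\|_\infty\le h^2/\kappa$. Since
$0\le w_{j+1}\le(w_j+g\mathbf1-f)_+$, we get
\[
 \|w_{j+1}\|_2^2\le\|w_j+g\mathbf1-f\|_2^2\le\|w_j\|_2^2+26\eta gn+ng^2+h^2/\kappa .
\]
Summing over the $N=O(n)$ phases gives $\|w_N\|_2^2\le26\eta n+o(n)$. For large $n$, the
Cauchy--Schwarz inequality then gives $w_N(V)\le\sqrt{27\eta}\,n$, and hence
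\[
 \sum_{v\in V}\min\{1,y_N(v)\}\ge Ngn-w_N(V)\ge(1-6\sqrt\eta)\,n .
\]

Consider the bipartite graph in which each menu of each plan is joined to its members. Give
every edge at a vertex $v$ the weight $1/(\kappa\max\{1,y_N(v)\})$. This is a fractional
matching of size $\sum_v\min\{1,y_N(v)\}$. As the graph is bipartite, a maximum matching has
at least this size. The agent follows the plans and visits, on every leg with a matched
menu, the vertex matched to it. It then visits the at most $6\sqrt\eta\,n$ remaining
vertices in fewer than $n$ steps each. The total is at most $(1/4+7\sqrt\eta)n^2$. All
weights $w_j(v)$ are multiples of $1/(\kappa n^2)$, so the computation takes polynomial
time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\cK$ be a course on a set $U$ of size $k$. Add vertices $r_1,\ldots,r_k$, so that
$n=2k$, and start at $r_1$. For the first $k$ steps the snapshot is the path $r_1\cdots r_k$
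together with all edges between $r_k$ and $U$. For $t\in[n^2]$, the snapshot at step $k+t$
is the spanning star with centre $r_t$, the index being read modulo $k$. If $t\le k-1$, it
also contains the edges of step $t$ of $\cK$. Every snapshot is connected.

If $\cov(\cK)=1$, the agent follows the path, steps into $U$, and visits all of $U$ in
$k-1$ further steps. The exploration time is then $n-1$.

Suppose that $\cov(\cK)\le\eps$, which implies $k\ge1/\eps$. No walk enters $U$ before step
$k$. By Lemma~\ref{lem:star}, a walk that leaves $U$ cannot return by step $2k-1$. So the
vertices of $U$ visited by then lie on one walk of $\cK$, and there are at most $\eps k$ of
them. Every other vertex of $U$ has to be entered from outside $U$, and by
Lemma~\ref{lem:star} such entries are more than $k$ steps apart. Hence the exploration time
is at least $((1-\eps)k-1)k\ge(1/4-\eps)n^2$. Theorem~\ref{thm:course} completes the proof.
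\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Lemma~\ref{lem:star}, the rotating star with $\lceil n/2\rceil$ centres needs at least
$(\lfloor n/2\rfloor-1)\lceil n/2\rceil$ steps from a centre. Together with
Theorem~\ref{thm:main}(a) this gives the first statement. The second follows from the two
parts of the theorem, applied with $\eps/2$, because the optimum is at least $n-1$.
\end{proof}

\section{Bounded degree}\label{sec:degree}

With $\eps_0$ as in Theorem~\ref{thm:3dm}, put $\eps_1=\eps_0/12$,
$K=\lceil1/\eps_1\rceil$ and $K_1=3(K+1)$. Fix an instance of that theorem, and identify its
$M=3m$ elements with $[M]$. We may assume that $m$ exceeds any given constant.

\subsection{Traps and the opening}

\begin{definition}
An \emph{$(N,T)$-trap}, where $N\ge M$, is an always-connected temporal graph on at most $N$
vertices with disjoint vertex sets $X_1,\ldots,X_M$, each of size at most $2N/M$, that has
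the following property. For every $I\subseteq[M]$ with $|I|\ge\eps_1M$, no walk of at most
$T$ steps, from any start vertex, visits all of $\bigcup_{i\in I}X_i$.
\end{definition}

\begin{lemma}\label{lem:opening}
Given an $(N,T)$-trap of underlying maximum degree $\Delta'$ and an integer $n\ge K_1N$, one
can construct in polynomial time an always-connected temporal graph on $n$ vertices, of
underlying maximum degree at most $\Delta'+7$, and a start vertex. The exploration time is
$n-1$ if the instance is positive, and more than $T$ if it is negative.
\end{lemma}

\begin{proof}
Add new vertices to the trap until there are $n$. Let $\ell=\lceil2N/M\rceil\ge2$, so that
$M\ell\le3N$. Pad each $X_i$ with new vertices to size $\ell$, and arrange it as a path
$Q_i$. The other $p=n-M\ell\ge KM\ell$ vertices form a path $P$, whose first vertex is the
start vertex. Write $A=\{a_1,\ldots,a_m\}$. There are three stages.

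Stage 1 has $p$ steps. Its snapshot is the concatenation of $P$ and all the $Q_i$, with
$Q_{a_1}$ directly after $P$.

Stage 2 has $M\ell-1$ steps, which we number from $1$. Each snapshot contains $P$, all the
$Q_i$, and for each $i$ an edge from the $(iK\ell)$-th vertex of $P$ to the first vertex of
$Q_i$. A \emph{link} from $Q$ to $Q'$ is an edge from the last vertex of $Q$ to the first
vertex of $Q'$. For every triple $(a_i,b,c)$ we add a link from $Q_{a_i}$ to $Q_b$ at step
$(3i-2)\ell$, a link from $Q_b$ to $Q_c$ at step $(3i-1)\ell$, and, if $i<m$, a link from
$Q_c$ to $Q_{a_{i+1}}$ at step $3i\ell$.

Stage 3 is the trap, with the new vertices hanging as one path from a fixed vertex.

In the first two stages a vertex meets at most two path edges, one attaching edge and three
links, which gives the degree bound. Given $m$ disjoint triples, the agent follows $P$ and
then the paths and links of these triples, reaching a new vertex in every step.

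Suppose now that the instance is negative, and that a walk touches more than $(1-\eps_1)M$
of the paths $Q_i$ by the end of stage 2. At most one is touched in stage 1. In stage 2, two
first touches made from $P$ are at least $K\ell$ steps apart, because the walk returns to
$P$ from a path it has already touched. So there are at most $1+\eps_1M$ of these. It
follows that all but fewer than $2\eps_1M+1\le\eps_0m$ of the $M-1$ link steps make a first
touch through a link.

Hence for more than $(1-\eps_0)m$ indices $i$, both step $(3i-2)\ell$ and step $(3i-1)\ell$
do so. Between these two steps the walk cannot get from one of the paths $Q_j$ to another.
The second link therefore joins the two paths first touched at these steps, and it comes
from a triple $(a_i,b,c)$. The triples obtained for different $i$ are disjoint, a
contradiction.

So at least $\eps_1M$ of the sets $X_i$ are untouched when stage 3 begins. Time spent on the
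hanging path can be replaced by waiting at its point of attachment, so stage 3 takes more
than $T$ steps.
\end{proof}

\subsection{The rotating cycle}

We use the following gadget of Carnevale~\cite{Car26}. Let $s\ge\max\{b,3\}$ and
$p=\lceil s/b\rceil$. The \emph{$(s,b)$-rotor} has a cycle $r_0,\ldots,r_{s-1}$ and $b$
disjoint \emph{gate paths} $g_{j,0}\cdots g_{j,p-1}$. At step $t$, with $z=t\bmod s$, it
contains the gate paths, all cycle edges except $r_{z-1}r_z$, and the edges from $r_z$ to
$g_{j,z\bmod p}$ for all $j$. It is always-connected and has at most $3s$ vertices. Its
underlying maximum degree is at most $b+2$, even after one further edge is attached to each
last gate. We attach nothing to the cycle.

\begin{lemma}[{\cite[Section~4]{Car26}}]\label{lem:rotor}
If a walk moves from a gate to the cycle at step $t$ and next leaves the cycle at step
$t'$, then $t'-t>s/2$.
\end{lemma}

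\begin{proof}
Write the position at the start of step $u$ as $r_{u+o}$, with indices modulo $s$ and offset
$o\in\{0,\ldots,s-1\}$. The offset is $s-1$ at step $t+1$. It falls by at most two per step,
because the edge between offsets $s-1$ and $0$ is absent. It is $0$ at step $t'$, so
$t'-t-1\ge(s-1)/2$.
\end{proof}

\subsection{A trap for every degree}

\begin{theorem}[{Carnevale \cite[Theorem~3.3]{Car26}}]\label{thm:evasive}
Let $c=83$. There is a constant $b_0$ such that, for all $b\ge b_0$ and $\tau\ge1$ and with
$q=c^{\tau-1}$, one can construct in time polynomial in $bq$ a set $X$ of $bq$
\emph{targets} and $q$-vertex paths $P_{i,j}$, for $i\in[\tau]$ and $j\in[b]$, with the
following properties. For each $i$ the paths $P_{i,1},\ldots,P_{i,b}$ partition $X$. The
first vertex $\rho_j$ of $P_{i,j}$ does not depend on $i$. The union of all the paths has
maximum degree at most four. Finally, whenever $A_1,\ldots,A_\tau\subseteq[b]$ have size at
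least $b/2$, some target lies in $\bigcup_{j\in A_i}P_{i,j}$ for every $i$.
\end{theorem}

The opening will take the place of the first of these $\tau$ partitions.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $r_0=\lceil2/\eps_1\rceil$ and
\[
 n=M^{4r_0},\qquad N=\lfloor n/K_1\rfloor,\qquad s=\lfloor N/6\rfloor,\qquad
 b=\Bigl\lfloor\frac{\Delta}{4K_1cr_0}\Bigr\rfloor .
\]
For a suitable $\Delta_0$ we have $\max\{b_0,8\}\le b\le s$ and $b+9\le\Delta$.

We give every $j\in[b]$ a \emph{signature} in $[M]^r$. If $b<M^{r_0}$, we take $r=M$ and
use $(1,\ldots,M)$ throughout. Otherwise we take $r=r_0$ and use all tuples as evenly as
possible, each at most $2b/M^r$ times. In both cases every element of $[M]$ occurs at most
$2br/M$ times in the signatures. Moreover, every $I\subseteq[M]$ of size at least $\eps_1M$
meets at least $b/2$ of them, since $(1-\eps_1)^{r_0}<1/4$.

We claim that $N/(2br)\ge c\,(n/\Delta)^{1/3}$. In the first case this holds for large $M$
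because $br\le\sqrt n$. In the second, the choice of $b$ even gives $N/(2br)\ge cn/\Delta$.
Let $\tau$ be largest with $bc^{\tau-1}r\le N/2$. By the claim,
\[
 \tau-1\ge\tfrac12\bigl(1+\tfrac13\log_c(n/\Delta)\bigr).
\]

Apply Theorem~\ref{thm:evasive}. Extend every target $x$ to a permanent path
$x=x^1,x^2,\ldots,x^r$. If $x\in P_{1,j}$ and $j$ has signature $(i_1,\ldots,i_r)$, put
$x^u$ into $X_{i_u}$ for each $u\in[r]$. Add an $(s,b)$-rotor, and join the last gate of its
$j$-th gate path to $\rho_j$. For $i=2,\ldots,\tau$ in turn, include the paths $P_{i,j}$ for
a period of $L=\lfloor bs/8\rfloor$ steps. This temporal graph is always-connected, has at
most $N$ vertices, and has underlying maximum degree at most $b+2$. Each set $X_i$ has at
most $2bqr/M\le N/M$ vertices.

We show that it is an $(N,(\tau-1)L)$-trap. Fix $I$ and a walk of $(\tau-1)L$ steps. In
period $i$, deleting the cycle leaves $b$ components, the $j$-th of which contains
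$P_{i,j}$. By Lemma~\ref{lem:rotor}, moves from the cycle into a component are more than
$s/2$ steps apart. So during the period the walk meets at most $2+2L/s\le b/2$ components,
counting the one in which it starts. Let $A_i$ index the others, and let $A_1$ index the
signatures that meet $I$. Theorem~\ref{thm:evasive} gives a target $x$ such that none of
$x^1,\ldots,x^r$ is visited, and one of them lies in $\bigcup_{i\in I}X_i$.

Since $(\tau-1)L=\Omega(\Delta n(1+\log(n/\Delta)))$, Lemma~\ref{lem:opening} and
Theorem~\ref{thm:3dm} complete the proof.
\end{proof}

\subsection{A trap from any slow temporal graph}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Reduce $\varphi$ to an instance of Theorem~\ref{thm:3dm} with $M$ elements. We may assume
that $\Delta<k$. Let $T\ge\max\{\rho k,2\}$ be the least exploration time of $\cH$ over all
start vertices, and put $s=\max\{k^3,M\}$, $N=5ks$ and $n=K_1N$.

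Replace each vertex $v$ of $\cH$ by a \emph{gadget}, built from an $(s,\Delta+1)$-rotor with
gate paths $0,\ldots,\Delta$. Extend gate path $0$ by a path of $M$ vertices, one for each
of $X_1,\ldots,X_M$. Extend each other gate path by a path of $k\Delta$ \emph{ports},
indexed by $V(\cH)\times[\Delta]$. A gadget has at most $5s$ vertices, and
$|X_i|=k\le N/M$.

Each step of $\cH$ becomes a period of $\lfloor s/2\rfloor$ steps. In the corresponding
snapshot of $\cH$, give the edges at every vertex distinct numbers from $[\Delta]$. Suppose
that $uv$ has number $\alpha$ at $u$ and number $\beta$ at $v$. Throughout the period we
join port $(v,\beta)$ on path $\alpha$ of $u$ to port $(u,\alpha)$ on path $\beta$ of $v$.
All snapshots are connected. A port has only one possible neighbour outside its gadget, so
the underlying maximum degree is at most $\Delta+3$.

By Lemma~\ref{lem:rotor}, within one period a walk meets at most one component of the graph
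obtained by deleting the cycles. Such a component is one extended gate path, or two of them
joined along an edge of $\cH$. Hence the gadgets occupied at the ends of the periods,
together with the initial gadget, form a walk of $\cH$. If a vertex of some $X_i$ in the
gadget of $v$ is visited during a period, the walk spends that entire period in this gadget.

A walk of $T-1$ periods therefore projects to a walk of $T-1$ steps in $\cH$, which misses
some vertex $v$. The original walk then misses the vertex of every $X_i$ in the gadget of
$v$. We have built an $(N,\lfloor s/2\rfloor(T-1))$-trap, and
$\lfloor s/2\rfloor(T-1)\ge sT/6\ge\rho n/(30K_1)$. Lemma~\ref{lem:opening} gives the
theorem.
\end{proof}

\section{Open questions}\label{sec:open}

The main question left open concerns constant degree. There the approximation threshold is
$\Omega(\log n)$ by Theorem~\ref{thm:degree} and $O(\log^3n)$ by~\cite{Mei26}.
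Theorem~\ref{thm:transfer} passes any better constructible polylogarithmic lower bound on to
the threshold, but does not supply one. We also do not know whether, as in the general case,
the worst-case exploration time can be attained in polynomial time up to a constant factor.

Without a degree bound, our argument gives no useful control of the second-order term. Does
every always-connected temporal graph have an exploration of $n^2/4+O(n)$ steps?

\end{document}
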